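\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{A linear Rips construction with Kazhdan kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adapting the Tits--Vinberg representations of Coxeter groups, we construct a finitely presented subgroup $G$ of $\GL_n(\Q)$ with a normal Kazhdan subgroup $N$ such that $G/N$ contains every finitely presented group. It follows that every Kazhdan group is a quotient of a linear Kazhdan group.
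\end{abstract}

\maketitle

A countable group is {\it Kazhdan} if it has property (T). A well-known construction of Rips \cite{Rips} exhibits any finitely presented group as the quotient of a hyperbolic group $G$ by a finitely generated normal subgroup $N$. Haglund--Wise \cite{HW} arrange for $G$ to be linear, while Ollivier--Wise \cite{OW} and Belegradek--Osin \cite{BO} arrange for $N$ to be Kazhdan. The two methods are incompatible: the first makes $G$ act properly on a $\mathrm{CAT}(0)$ cube complex, which rules out infinite Kazhdan subgroups, and the second gives no control on finite quotients (hyperbolic groups need not be residually finite, according to the recent preprint \cite{OAI}). Cornulier found linear Kazhdan groups with infinite outer automorphism group \cite{C1}, and showed that every Kazhdan group is a quotient of a hyperbolic Kazhdan group \cite{C2}. To our knowledge, it has remained open whether there is a Rips construction with $G$ linear and $N$ Kazhdan, and whether ``hyperbolic'' can be replaced by ``linear'' in the last statement. We answer both questions.

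\begin{theorem}\label{main}
For some $n$, there are a finitely presented subgroup $G \subset \GL_n(\Q)$, discrete in $\GL_n(\R)$, and a normal Kazhdan subgroup $N \subset G$ with trivial centralizer in $G$, such that every finitely presented group embeds in $G/N$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n$ and $N$ be as above.
\begin{enumerate}
\item Every finitely presented group is isomorphic to $G'/N$ for some finitely generated subgroup $G' \subset \GL_n(\Q)$ containing $N$ as a normal subgroup.
\item Every Kazhdan group is a quotient of a Kazhdan subgroup of $\GL_n(\Q)$ that is discrete in $\GL_n(\R)$.
\item Every finitely presented group embeds in $\mathrm{Out}(N)$.
\end{enumerate}
\end{corollary}

Our starting point is Douba's embedding of right-angled Coxeter groups in arithmetic lattices \cite{Douba}. There, one takes a Gram matrix with a zero for each commutation relation and a large parameter $d$ in the other off-diagonal entries, and exploits the two real embeddings of a quadratic unit. We replace the generating reflections with arithmetic Kazhdan groups, and the zeros with commutation relations between finite subgroups of these. There will be enough such relations to force property (T), but few enough to leave $d$ free. Quadratic units will supply reflections of three different spinor norms, which generate $G/N$. The resulting group $G$ is not hyperbolic, and we do not know whether it can be taken in $\GL_n(\Z)$.

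We first choose the quotient. Let $\cO = \Z[\varphi]$, where $\varphi = (1+\sqrt5)/2$. A unit of $\cO$ is a square if and only if both of its Galois conjugates are positive, and $T := \cO^*/\cO^{*2} = \{\pm 1, \pm\varphi\}$ is a Klein four-group. By Higman \cite{Higman}, some finitely presented group contains all finitely presented groups. By Slofstra \cite[Theorem~3.1]{Slofstra}, that group embeds in one presented by finitely many involutions, subject to relations saying that certain pairs commute and that certain products of pairwise commuting generators are trivial. Giving names to products of commuting generators, we may assume that all relations are of the form $z^2=1$ or $zz'z''=1$. Take a copy of $T$ for each generator and for each relation $zz'z''=1$, and identify the three nontrivial elements of the latter copy with the elements $-1$ of the copies belonging to $z,z',z''$. The result retracts onto Slofstra's group. After adding spare copies, we obtain a group $Q$ that contains every finitely presented group and is the quotient of a free product $T_1 * \cdots * T_r$ of $r \geq 7$ copies of $T$ by finitely many {\it identifications} $\tau = \tau'$ between nontrivial elements of distinct factors.

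By a {\it lattice} we mean a free $\cO$-module of finite rank with an even symmetric bilinear form. Let $H^\ell = I \oplus I^*$ be the hyperbolic lattice, with dual bases $(e_i)$ and $(f_i)$ of the isotropic summands $I$ and $I^*$. We identify $u \wedge u' \in \wedge^2 I$ with the isometry $x \mapsto x + (x,u)u' - (x,u')u$, and similarly for any isotropic summand. For $\ell \geq 3$, the group $\EO(H^\ell)$ generated by $\wedge^2 I$ and $\wedge^2 I^*$ is the kernel of the map $\Or(H^\ell) \to \{\pm1\} \times T$ given by the determinant and the spinor norm (see \cite{HO}). Here the reflection in a vector $u$ with $(u,u) = 2\tau$ has spinor norm $\tau$.

If $M$ is a unimodular lattice, let $R_c(M)$ be the group of isometries of $M \oplus H^c$ that act trivially on $\cO^c = \langle e_1, \ldots, e_c\rangle$ and on $(M \oplus \cO^c)/\cO^c$. This is a central extension of $M \otimes \cO^c$ by $\wedge^2\cO^c$, in which lifts of $u \otimes v$ and $u'\otimes v'$ have commutator $\pm(u,u')\, v \wedge v'$. We set $L = H^\ell$, for an $\ell$ to be chosen shortly, and
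\[
\Gamma_c = \Or(L) \ltimes R_c(L), \qquad \Gamma_c^0 = \EO(L) \ltimes R_c(L).
\]
These arithmetic groups are finitely presented. They are Kazhdan, being lattices in Lie groups with perfect Lie algebra and Kazhdan Levi factor \cite{Wang}.

Fix $\theta = 1/(2r^2)$, $\eta = \theta/7$, and $\delta = \eta^2/16$, as well as integers $c \geq 3/\delta$ and $s \geq 2c/\eta$ and a prime $p \geq 2/\eta^2$. Let $\ell$ be a sufficiently large multiple of $10(p-1)$. Then $L$ contains an orthogonal summand $E^1 = E_8^{\,s} \otimes \cO$ whose complement contains $H^{2c}$. For $\tau \in T \smallsetminus \{1\}$, let $E^\tau = \cO(e_1 + \tau f_1) \subset L$. A sublattice $E$ of $L \oplus H^m$ has {\it type} $\tau \in T$ if it is a $\Gamma_m$-translate of $E^\tau$. Such an $E$ is definite in each real embedding, so the group $A(E) \subset \Gamma_m$ of isometries fixing $E^\perp$ pointwise is finite. The spinor norm maps $A(E)$ onto $\langle\tau\rangle$. If $\tau \neq 1$, then $A(E)$ is generated by a reflection. If $\tau = 1$, then $A(E)$ contains a reflection, so that $\Gamma_m^0A(E)$ is the kernel of the spinor norm on $\Gamma_m$.

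Our first goal is to find sublattices $E$ such that no unitary representation has a vector that is close to invariant under many of the $A(E)$ for a nontrivial reason. Given a unitary representation, we write $P_X$ for the projection onto the vectors fixed by a subgroup $X$. Note that $P_X$ belongs to the full group $C^*$-algebra if $X$ is finite or Kazhdan. We will use the following standard facts (compare \cite{DJ, EJ}).

\begin{lemma}\label{angles}
\begin{enumerate}
\item If the commutators of $x \in X$ and $y \in Y$ act as scalars $\omega(x,y)$, and there are at least $q$ distinct characters $\omega(\cdot,y)$, then $\|P_XP_Y\| \leq q^{-1/2}$.
\item Any projections $P_1, \ldots, P_k$ satisfy $\|\avg_i P_i\|^2 \leq \avg_{i,j}\|P_iP_j\|$.
\item If $\|P_iP_j - P_i \wedge P_j\| \leq \epsilon$ for all $i \neq j$, then $\Delta = \sum_i (1-P_i)$ satisfies $\Delta^2 \geq (1-(k-1)\epsilon)\Delta$.
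\end{enumerate}
\end{lemma}

\begin{proof}
An $X$-fixed vector has $q$ mutually orthogonal $Y$-translates, all having the same inner product with a given $Y$-fixed vector, so (1) follows from Bessel's inequality. For (2), expand the square. For (3), the normal form for a pair of projections gives $\bar P_i\bar P_j + \bar P_j\bar P_i \geq -\epsilon(\bar P_i + \bar P_j)$, where $\bar P_i = 1-P_i$.
\end{proof}

\begin{lemma}\label{code}
Let $c' \geq c$ and $m \geq \max\{40, 4c'\}$. Every nonempty open cone in $\mathrm{Hom}(\R^{c'},\R^m)^m$ contains an integer point $(\sigma_x)_{1 \leq x \leq m}$ such that $\sigma_x \oplus \sigma_y : \Z^{2c'} \to \Z^m$ is split injective for $x \neq y$, and such that any $\lceil\delta m\rceil$ of the subgroups $\sigma_x(\Z^c)$ generate $\Z^m$.
\end{lemma}

\begin{proof}
It suffices that the corresponding rank conditions hold modulo every prime. They fail on a closed subscheme, which contains a random $\mathbb{F}_q$-point with probability at most $m^2q^{2c'-m} + 2^mq^{m-c\delta m} \leq q^{-2}$. This subscheme thus has codimension at least $2$ and misses some point modulo each prime. By Ekedahl's sieve \cite[Lemmas~20 and~21]{PS}, the integer points avoiding such a subscheme modulo all primes have positive density in any open cone.
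\end{proof}

Consequently, a nontrivial character of $\cO^m$ is trivial on $\sigma_x(\cO^c)$ for fewer than $\delta m$ indices $x$. Applying this twice, we see that if $x$ and $y$ range over a set of at least $m/4$ indices, then
\begin{equation}\label{pairs}
\begin{gathered}
\text{a nontrivial character of $\wedge^2\cO^m$ is trivial on $\sigma_x(\cO^c) \wedge \sigma_y(\cO^c)$}\\
\text{for a proportion at most $8\delta$ of the pairs $(x,y)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{small}
There is a finite list of sublattices $E \subset L \oplus \cO^c$ of type $1$ such that $\avg_E P_{A(E)} \leq 5\eta + P_{\Gamma_c^0}$ in $C^*(\Gamma_c)$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi$ in a unitary representation of $\Gamma_c$, and set $\pp(X) = \inf_{g \in \Gamma_c}\|P_Xg\xi\|^2$. By the Hahn--Banach theorem, it is enough to show that $\pp(A(E^1)) \leq 4\eta + \|P_{\Gamma_c^0}\xi\|^2$. Note that $\pp(X) \leq \epsilon + \pp(Y)$ whenever the average of the projections associated to some conjugates of $X$ is at most $\epsilon + P_Y$.

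Suppose a finitely generated subgroup $X$ normalizes an abelian subgroup $B$, and that each nontrivial character of $B$ has at least $q$ translates under $X$. We claim that $\pp(X) \leq 1/q + \pp(XB)$. Indeed, let $\zeta = g\xi$ and $\zeta' = (1-P_B)\zeta$. If $x,x' \in X$ are independent lazy random walks of length $k$, then for $b \in B$,
\[
\|P_Xb\zeta\|^2 = \|P_{XB}\zeta\|^2 + \|P_Xb\zeta'\|^2 \leq \|P_{XB}\zeta\|^2 + \mathbb{E}\langle b^{-1}x^{-1}x'b\zeta',\zeta'\rangle.
\]
By the mean ergodic theorem, the mean of the last term over $b$ is at most the integral of $\chi \mapsto \mathrm{Prob}(x\chi = x'\chi)$ against the spectral measure of $\zeta'$. The claim follows on letting $k \to \infty$.

Now suppose $X \subset \Or(M)$, and that each nontrivial character of $M$ has at least $q$ translates under $X$. We have $X \ltimes R_k(M) = (X \ltimes R_{k-1}(M)) \ltimes (M \oplus \cO^{k-1})$. Any nontrivial character of $M \oplus \cO^{k-1}$ has an $R_{k-1}(M)$-translate that is nontrivial on $M$, so the claim gives $\pp(X) \leq k/q + \pp(X \ltimes R_k(M))$ by induction. We may take $q=s$ for $X = \Or(E^1)$, which contains $W(E_8) \wr S_s$, and $q = \ell$ for $X = \EO(L)$, which contains $\mathrm{SL}_\ell(\Z)$. Hence
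\[
\pp(A(E^1)) \leq \eta + \pp(\wedge^2\cO^{2c}), \qquad \pp(\EO(L)) \leq \eta + \pp(\Gamma_c^0),
\]
where $\cO^{2c}$ is here a summand of $I$. Next, apply Lemma \ref{code} with $c'=c$ and $m = \ell$. Each $\sigma_x(\cO^c) \wedge \sigma_y(\cO^c)$ lies in a $\GL(I)$-conjugate of $\wedge^2\cO^{2c}$, so (\ref{pairs}) gives $\pp(\wedge^2\cO^{2c}) \leq \eta + \pp(\wedge^2I)$.

It remains to show that $\pp(\wedge^2I) \leq \eta + \pp(\EO(L))$. Split $I$ into summands $I_a$, $a \in \Z/5$, of equal rank, and consider the ten groups $I_a \wedge I_{a+1}$ and $I_a^* \wedge I_{a+2}^*$. Their commutators include the elementary blocks $\mathrm{Hom}(I_{a+1},I_a)$, which generate $\mathrm{SL}(I)$, so these ten groups generate $\EO(L)$. Any two of them commute or generate a Heisenberg group whose commutator is multiplication of square matrices of size $\ell/5$. Decomposing over central characters and using Lemma \ref{angles}(1), we find that their projections $P_1, \ldots, P_{10}$ satisfy the hypothesis of Lemma \ref{angles}(3) with $\epsilon = 2^{-\ell/10}$. In particular, $\|\Delta P_1 \cdots P_{10}\| \leq 180\epsilon$. On the orthogonal complement of the $\EO(L)$-fixed vectors, we thus have
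\[
\|P_{\wedge^2I}P_{\wedge^2I^*}\| \leq \|P_1 \cdots P_{10}\| \leq 180\epsilon/(1-9\epsilon).
\]
Finally, let $M_a$ be multiplication by $(1-\zeta_p^a)/(1-\zeta_p)$ on $\Z[\zeta_p]^{\ell/(2p-2)}$, for $a = 1, \ldots, p$. The differences of these matrices are invertible over $\Z$, so the graphs of $\left(\begin{smallmatrix} 0 & M_a \\ -M_a^T & 0\end{smallmatrix}\right)$ are $p$ pairwise complementary isotropic summands of $L$. Each pair of them is an $\Or(L)$-translate of $(I,I^*)$, and Lemma \ref{angles}(2) gives the desired inequality for large $\ell$.
\end{proof}

We now move these sublattices into general position.

\begin{lemma}\label{sample}
There are integers $c' \geq c$ and $k \geq 1$, and sublattices $E_{w,\tau,i} \subset L \oplus \cO^{c'}$ of type $\tau$ $(1 \leq w \leq r,\ \tau \in T,\ 1 \leq i \leq k)$, with the following properties. For any two of them, the projection $E \oplus E' \to \cO^{c'}$ is split injective. Moreover, there is a finite list of elements $u \in R_{c'}(L)$ such that, for each $w$,
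\[
\avg_i P_{A(E_{w,1,i})} \leq 6\eta + \avg_u P_{u\Gamma_c^0u^{-1}} \quad \text{in } C^*(\Gamma_{c'}).
\]
\end{lemma}

\begin{proof}
Let $c' = c+b$ with $b$ large. Choose $t_1, \ldots, t_b$ independently and uniformly among $0$ and the basis vectors of $L$, and let $u \in R_{c'}(L)$ be the product of the Eichler transformations associated to the pairs $(e_{c+i},t_i)$. On $L \oplus \cO^c$ we have $ux = x - \sum_i (x,t_i)e_{c+i}$. For each $w$, let the $E_{w,1,i}$ consist of $b^3$ independent samples of $uE$ for each $E$ in Lemma \ref{small}. For $\tau \neq 1$, let the $E_{w,\tau,i}$ be equally many independent samples of $uE^\tau$. Two samples satisfy the first requirement as soon as every possible value occurs among the $b$ pairs $(t_i,t_i')$, and this fails with probability exponentially small in $b$.

Fix $w$ and $E$, and let $y$ be the difference between the sample mean of $P_{A(uE)}$ and its expectation. It suffices to show that $\|y\| \leq \eta$ with probability tending to $1$. Since $A(E)R_{c'}(L)$ is amenable, we may compute in its regular representation. The element $y$ has $\ell^1$-norm at most $2$ and is supported on the union $\Sigma$ of all possible $A(uE)$. In block triangular form, the elements of $\Sigma^j$ and their Galois conjugates have entries $O(j^2)$, uniformly in $b$. Thus $\log|\Sigma^j| = O(b^2\log(j+1))$, and there is some $j \leq b^3$ such that $F = \Sigma^j$ satisfies $|\Sigma F| \leq (1+\eta/4)|F|$. Averaging the compressions of $y$ to the right translates of $F$ multiplies $y$ pointwise by $g \mapsto |gF \cap F|/|F|$. Hence $\|y\| \leq \eta/2 + \|y_F\|$, where $y_F$ is the compression to $\ell^2(F)$. By the matrix Hoeffding inequality \cite[Theorem~1.3]{Tropp}, we have $\|y_F\| > \eta/2$ with probability at most $2|F|e^{-b^3\eta^2/32}$, which tends to $0$.
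\end{proof}

Our substitute for the off-diagonal entries of a Gram matrix is the following. Let $U$ be a real vector space, let $S = \Sym^2U$, and let $(E_j,E_j')$ be finitely many pairs of subspaces of $U$. A bilinear form $\gamma$ on $S$ {\it separates} these pairs if
\begin{itemize}
\item[(i)] $\gamma(E_jU,E_j'U) = 0$ for each $j$, and
\item[(ii)] $\gamma(u^2,u'^2) > 0$ for all nonzero $u,u' \in U$ with $(u,u') \notin \bigcup_j E_j \times E_j'$.
\end{itemize}
We say the pairs are {\it separated} if there is such a form and, in addition,
\begin{itemize}
\item[(iii)] the sums $\sum_j E_jU \otimes E_j'$ and $\sum_j E_j \otimes E_j'U$ are direct.
\end{itemize}

\begin{lemma}\label{open}
Let $\Omega$ be a finite set, and let $U = U_0 \oplus \bigoplus_{\beta \in \Omega}U_\beta$, where the $U_\beta$ are copies of one space $W$. Let $(D_\alpha)_{\alpha \in \Omega}$ and $(D'_\beta)_{\beta \in \Omega}$ be two families of subspaces of $W$, each with pairwise trivial intersections. For $j = (\alpha,\beta)$ in some subset of $\Omega^2$, let $E_j$ be the copy of $D_\alpha$ in $U_\beta$, and $E_j'$ the copy of $D'_\beta$ in $U_\alpha$. Then any nearby family of pairs is separated. If the nearby family is rational, the separating form may be taken rational.
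\end{lemma}

\begin{proof}
Choose a Euclidean structure making the summands orthogonal, let $\Pi_j,\Pi_j'$ be the projections onto $E_j,E_j'$, and set
\[
\gamma_0(X,X') = \mathrm{tr}(X)\mathrm{tr}(X') - \sum_j \mathrm{tr}(\Pi_jX)\mathrm{tr}(\Pi_j'X').
\]
For $j \neq l$ we have $E_j \perp E_l$ or $E_j' \perp E_l'$. It follows that $\gamma_0$ satisfies (i), and that $\gamma_0(u^2,u'^2)$ is the squared distance from $u \otimes u'$ to $Z = \bigoplus_j E_j \otimes E_j'$. If $0 \neq u \otimes u' \in Z$, then for any nonzero components $u_\beta$ and $u'_\alpha$ we have $u_\beta \in D_\alpha$ and $u'_\alpha \in D'_\beta$. So $u$ and $u'$ have one nonzero component each, and $(u,u') \in E_j \times E_j'$ for some $j$. Likewise, if also $\dot u \otimes u' + u \otimes \dot u' \in Z$, then $(\dot u,\dot u') \in E_j \times E_j'$. Thus $\gamma_0$ satisfies (ii), and on the product of unit spheres the function $\gamma_0(u^2,u'^2)$ has positive-definite Hessian transverse to its zero locus. Since (i) forces $\gamma(u^2,u'^2)$ to vanish with its differential along $E_j \times E_j'$, any $\gamma$ near $\gamma_0$ that satisfies (i) for a nearby family also satisfies (ii).

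To see that such $\gamma$ exist, it suffices to show that the linear system (i) has locally constant rank. Let $Z_j = E_jU \otimes E_j'U$, and consider the complex
\[
\bigoplus_{j<l} E_jE_l \otimes E_j'E_l' \longrightarrow \bigoplus_j Z_j \longrightarrow S \otimes S,
\]
where the first map is the difference of the inclusions in $Z_j$ and $Z_l$. For the given family, each $Z_j$ is the sum of its intersections with the summands $U_{\beta_1}U_{\beta_2} \otimes U_{\alpha_1}U_{\alpha_2}$. Within such a summand, use bases of the $U_{\beta_i}$ adapted to $D_{\alpha_1}$ and $D_{\alpha_2}$, and bases of the $U_{\alpha_i}$ adapted to $D'_{\beta_1}$ and $D'_{\beta_2}$. Then every $Z_j$ is spanned by monomials. No monomial lies in three of the $Z_j$, and $Z_j \cap Z_l = E_jE_l \otimes E_j'E_l'$. So the complex is exact in the middle, and by semicontinuity both maps have locally constant rank. If the nearby family is rational, then rational solutions of (i) are dense. Finally, (iii) is an open condition, and holds for the given family because distinct terms are similarly spanned by disjoint sets of monomials.
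\end{proof}

Let $\Omega = \{1, \ldots, 2c'\} \times T \times \{1, \ldots, k\}$, and let $\Omega_\tau \subset \Omega$ consist of the elements with middle coordinate $\tau$. Set $m = 2c'|\Omega|$, $\Lambda = L \oplus H^m$, and $U = \Lambda \otimes_\Z \R$. We do not distinguish between a sublattice and its span in $U$. Let $K$ be the kernel of the spinor norm $\Gamma_m \to T$.

\begin{lemma}\label{ports}
There are sublattices $E(w,\alpha,\beta) \subset \Lambda$ $(1 \leq w \leq r,\ \alpha,\beta \in \Omega)$, of type $\tau$ when $\alpha \in \Omega_\tau$, such that:
\begin{enumerate}
\item for any two of them, the map $E \oplus E' \to \Lambda$ is split injective;
\item for each $w$ and $\tau$, the average of $P_{A(E(w,\alpha,\beta))}$ over $(\alpha,\beta) \in \Omega_1 \times \Omega_\tau$ is at most $\theta + P_K$ in every unitary representation of $K$;
\item for each $v$ and $w$, any subfamily of the pairs $(E(w,\alpha,\beta),E(v,\beta,\alpha))$ is separated by a rational form.
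\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Z^m = \bigoplus_{\beta \in \Omega}\Z^{2c'}$. For each of the $m$ indices $x = (y,\beta)$, where $1 \leq y \leq 2c'$, let $\sigma^0_x : \Z^{c'} \to \Z^m$ be the map $z \mapsto (z,yz)$ into the summand indexed by $\beta$. Choose $(\sigma_x)$ as in Lemma \ref{code} in a narrow cone about $(\sigma_x^0)$. Each $\sigma_x$ induces an embedding $\Gamma_{c'} \to \Gamma_m$. For $\alpha = (y,\tau,i)$, set $E(w,\alpha,\beta) = (\mathrm{id}_L \oplus \sigma_{(y,\beta)})E_{w,\tau,i}$. Then (1) follows from Lemmas \ref{code} and \ref{sample}. After contracting the summand $L$ of $U$ by a small rational factor, the pairs in (3) are as close as we like to a family as in Lemma \ref{open}, which gives (3).

For (2), consider first a representation of $\Gamma_m$. By Lemma \ref{sample}, the average is at most $6\eta + \avg_{x,u}P_{X_{x,u}}$, where $x$ ranges over $m/4$ indices and $X_{x,u}$ is an $R_m(L)$-conjugate of $\EO(L) \ltimes \sigma_xR_c(L)$. On the vectors fixed by $R_m(L)$, each $P_{X_{x,u}}$ equals $P_{\Gamma_m^0}$. On the orthogonal complement, we restrict to $R_m(L)$ and decompose over characters of the center $\wedge^2\cO^m$. For the trivial character, the action factors through $L \otimes \cO^m$, and Lemma \ref{code} bounds the average of the $P_{X_{x,u}}$ by $4\delta$. For a nontrivial character, (\ref{pairs}) and Lemma \ref{angles}(1),(2) bound it by $(8\delta + 2^{-\ell})^{1/2}$. Both bounds are at most $\eta$, so the average in (2) is at most $\theta + P_{\Gamma_m^0}$. By inducing, the same holds for representations of $K$. This proves (2), since $K = \Gamma_m^0A(E)$ for each $E$ of type $1$.
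\end{proof}

We can now define $G$. Take $r$ copies $K_v \subset G_v$ of $K \subset \Gamma_m$, and identify $G_v/K_v$ with $T_v$. For each $v<w$, select all pairs $(\alpha,\beta) \in \Omega^2$ with $\alpha \in \Omega_1$ or $\beta \in \Omega_1$. For each identification of $\tau \in T_v$ with $\tau' \in T_w$, also select two pairs in $\Omega_\tau \times \Omega_{\tau'}$, and call one of these a {\it braid} pair. All other selected pairs are {\it commuting} pairs. Each selected pair determines an index $j$, which we call a {\it port} of $G_v$, and a {\it partner} port $j^*$ of $G_w$, with $j^{**}=j$. We set
\[
E_j = E(w,\alpha,\beta), \quad A_j = A(E_j) \subset G_v, \quad E_{j^*} = E(v,\beta,\alpha), \quad A_{j^*} = A(E_{j^*}) \subset G_w.
\]
Let $G$ be the quotient of $G_1 * \cdots * G_r$ by the relations $[A_j,A_{j^*}] = 1$ for each commuting pair, and $(t_jt_{j^*})^3 = 1$ for each braid pair, where $t_j$ is the reflection generating $A_j$. Then $G$ is finitely presented. Let $N \subset G$ be the subgroup generated by the $K_v$.

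\begin{lemma}\label{kazhdan}
The group $N$ is Kazhdan and normal in $G$, and $G/N \cong Q$.
\end{lemma}

\begin{proof}
Let $g \in G_v \smallsetminus K_v$ have spinor norm $\tau$, and let $w \neq v$. Applying Lemma \ref{ports}(2) to $\ell^2(K/K')$, where $K'$ is the subgroup generated by the groups appearing there, we see that $K' = K$. So $K_w$ is generated by groups $A_j$ each of which commutes with a reflection $t \in gK_v = K_vg$. For such a $j$, we have $gA_jg^{-1} = (gt)A_j(gt)^{-1} \subset N$. Thus $N$ is normal. In $G/N$, the only relations that survive are those of the form $(\tau\tau')^2 = (\tau\tau')^3 = 1$, one for each identification, whence $G/N \cong Q$.

Consider a unitary representation of $N$, and write $P_v = P_{K_v}$. Let $v \neq w$, let $\xi$ be fixed by $K_v$, and let $\zeta = \xi - P_w\xi$. If $A_j \subset K_v$ and $A_{j^*} \subset K_w$, then $P_{A_j}$ and $P_{A_{j^*}}$ commute and $(1-P_{A_j})(1-P_{A_{j^*}})\zeta = 0$. Hence $\|\zeta\|^2 \leq \|P_{A_j}\zeta\|^2 + \|P_{A_{j^*}}\zeta\|^2$. Averaging over $\Omega_1 \times \Omega_1$ and using $P_w\zeta = 0$, we obtain
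\[
(1-2\theta)\|\zeta\|^2 \leq \|P_v\zeta\|^2.
\]
That is, the operator $\Theta = 1 - P_vP_wP_v$ on the range of $P_v$ satisfies $(1-2\theta)\Theta \leq \Theta^2$. Therefore $\|P_vP_w - P_v \wedge P_w\| \leq \sqrt{2\theta} = 1/r$. By Lemma \ref{angles}(3), we have $\sum_v(1-P_v) \geq 1/r$ if there are no nonzero $N$-fixed vectors. Since the $K_v$ are Kazhdan, there are then no almost invariant vectors.
\end{proof}

It remains to represent $G$ faithfully. We identify $U$ with its dual via the trace form, and view $S = \Sym^2U$ as the space of symmetric matrices. For $v \neq w$, Lemma \ref{ports}(3) gives a rational form $\gamma$ separating the pairs $(E_j,E_{j^*})$, where $j$ is a port of $G_w$ with partner in $G_v$. Define $J_{vw} : S \to S$ by $J_{vw}X = \gamma(X,\cdot)$. By (i), the map $J_{vw}$ sends $E_jU$ into $\Sym^2(E_{j^*}^\perp)$. By (ii), if $X \neq 0$ is positive semidefinite, then so is $J_{vw}X$; its range is $E_{j^*}^\perp$ if $X \in \Sym^2E_j$ for one of these $j$, and is $U$ otherwise.

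Let $\Gamma_m$ act on $Y = S \oplus (U \otimes U)$ by $\rho(h)(X,Z) = (hXh^T,hZ)$, and define $\iota : S \to Y$ and $\pi : Y \to S$ by $\iota X = (X,X)$ and $\pi(X,Z) = X - Z - Z^T$. The point of these choices is the identity
\[
\pi(\rho(h)-1)\iota X = (h-1)X(h-1)^T =: f_h(X).
\]
Let $p_j$ be the $A_j$-equivariant projection of $Y$ with kernel $Y^{A_j}$, and let $Y_j$ be its image. Then $Y_j \subset E_jU \oplus (E_j \otimes U)$ and $\pi Y_j \subset E_jU$, so that $p_{j^*}\iota J_{vw}\pi p_j = 0$.

For a braid pair $\{j,j^*\}$, we have $Y_j = E_jE_j^\perp \oplus (E_j \otimes E_j^\perp) \oplus (E_j \otimes E_j)$. The first two summands have the same image under $\pi$, which is injective on each. Let $\varsigma$ be the involution of $Y_j$ that exchanges them, fixes the third pointwise, and satisfies $\pi\varsigma = \pi$. Choose a rational linear automorphism of $U$ taking $(E_j,E_j^\perp)$ to $(E_{j^*},E_{j^*}^\perp)$, and let $\lambda_j$ denote its action on $2$-tensors. Set $\psi_j = \lambda_j\varsigma : Y_j \to Y_{j^*}$, $\lambda_{j^*} = \lambda_j^{-1}$, and $\psi_{j^*} = \psi_j^{-1}$. For both ports we have $\pi\psi_j = \lambda_j\pi$, and the $(S,S)$-block of $\psi_j$ is zero. For commuting pairs, set $\psi_j = 0$.

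As a representation, $U \otimes U$ is a sum of copies of $U$. Condition (iii), which implies that $\sum_j E_j \otimes E_{j^*}$ is direct as well, therefore allows us to choose rational maps $B_{vw} : Y \to Y$ with zero $(S,S)$-block such that
\[
p_{j^*}B_{vw}p_j = -\tfrac12\psi_jp_j
\]
for every port $j$ of $G_w$ with partner in $G_v$. For $d>0$, let $h \in G_v$ act on $(x_1, \ldots, x_r) \in V := Y^r$ by changing only the coordinate $x_v$, to
\begin{equation}\label{action}
\rho(h)x_v + (\rho(h)-1)\sum_{w \neq v}(B_{vw} + d\,\iota J_{vw}\pi)x_w.
\end{equation}
This is a representation of $G_v$, conjugate to the sum of $\rho$ and a trivial representation. For a commuting pair, we have $(a-1)(a'-1) = (a'-1)(a-1) = 0$ on $V$ whenever $a \in A_j$ and $a' \in A_{j^*}$. For a braid pair, $t_j$ and $t_{j^*}$ act on $Y_j \oplus Y_{j^*} \subset V$ as a multiple of the reflection representation of $S_3$, and fix a complement pointwise. So (\ref{action}) defines a representation of $G$, which is rational if $d$ is.

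Call the elements of $\bigcup_j A_j$ {\it short}. Say that $h \in G_v \smallsetminus \{1\}$ is {\it $j$-terminal}, for a port $j$ of $G_v$, if either $h \in A_j$, or $h$ is not short and $h \in A_jA_i$ for some port $i$ of $G_v$. Let $q_j : S \to \Sym^2(U/E_j)$ be the quotient map, whose kernel is $E_jU$. Fix norms on all our spaces. We call a symmetric tensor $X$ {\it $\epsilon$-positive} if it is nonzero and within distance $\epsilon|X|$ of the positive semidefinite cone. Constants implicit in the symbols $\lesssim$, $\gtrsim$, $\asymp$, $O(\cdot)$ will depend only on the data fixed so far, and in particular not on $d$ or $\epsilon$.

\begin{lemma}\label{input}
The following holds for all sufficiently small $\epsilon$. Let $v \neq w$, and suppose that $X \in S$ and $q_jX$ are $\epsilon$-positive for all ports $j$ of $G_w$. Let $1 \neq h \in G_v$. Set $s_w(h,X) = |q_jX|$ if $h \in A_{j^*}$ for some port $j$ of $G_w$, and $s_w(h,X) = |X|$ otherwise. Then $\Phi = J_{vw}X$ is positive semidefinite, and
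\[
|(\rho(h)-1)\iota\Phi| \asymp |f_h(\Phi)| \asymp \|h\|^2s_w(h,X).
\]
Moreover, $|q_if_h(\Phi)| \asymp |f_h(\Phi)|$ for each port $i$ of $G_v$ such that $h$ is not $i$-terminal.
\end{lemma}

\begin{proof}
If positivity of $\Phi$ failed for arbitrarily small $\epsilon$, there would be counterexamples $X$ converging to a positive semidefinite unit vector, which must lie in $\Sym^2E_j$ for some $j$ with partner in $G_v$. The form $\gamma(X,\cdot)$ is then uniformly positive-definite on a complement of $E_{j^*}$. By (i), its rows indexed by $E_{j^*}$ depend only on $q_jX$, and so are $O(|q_jX|)$. By (ii) and $\epsilon$-positivity of $q_jX$, its diagonal block on $E_{j^*}$ is $\gtrsim |q_jX|$. As $q_jX \to 0$, the form is eventually positive-definite, a contradiction.

We next claim that if $i,l$ are ports of $G_v$ and $(h-1)E_l^\perp \subset E_i$, then $h \in A_iA_l$. Indeed, for $x \in E_l^\perp$, the vectors $x$ and $hx$ have the same component in $E_i^\perp$, so their components in $E_i$ have the same norm. If $i=l$, then $hx=x$ by definiteness. If $i \neq l$, then $E_l^\perp$ projects onto $E_i$ over $\Q(\sqrt5)$, so $h$ agrees on $E_l^\perp$ with a rational isometry $a$ fixing $E_i^\perp$ pointwise. By Lemma \ref{ports}(1) and unimodularity, $\Lambda$ is the sum of $\Lambda \cap E_i^\perp$ and $\Lambda \cap E_l^\perp$. Hence $a$ preserves $\Lambda$, so that $a \in A_i$ and $a^{-1}h \in A_l$.

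Observe also that no limit $M$ of $h/\|h\|$, as $h \to \infty$ in $G_v$, satisfies $ME_l^\perp \subset E_i$. For $M$ and its adjoint have totally isotropic images in each of the two real completions of $\Lambda$. Definiteness of $E_i$ would give $ME_l^\perp = 0$, and then definiteness of $E_l$ would give $M=0$.

The upper bounds in the lemma are clear, since for $h \in A_{j^*}$ the vector $(\rho(h)-1)\iota\Phi$ depends only on $q_jX$. By linearity, it suffices to prove the lower bounds when $X$ (or, in the latter case, $q_jX$) is positive semidefinite of norm $1$. The range of $f_h(\Phi)$ is the image under $h-1$ of the range of $\Phi$, and the latter contains some $E_l^\perp$. If $h$ is not short, the lower bounds thus follow from the previous two paragraphs by compactness. If $h$ is short, say $h \in A_{l'}$, then $f_h(\Phi)$ vanishes only if $\Phi$ has range $E_{l'}^\perp$, which is excluded by our normalization. In this case $f_h(\Phi) \in \Sym^2E_{l'}$, on which $q_i$ is injective for $i \neq l'$.
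\end{proof}

A {\it word} is a product $h_k \cdots h_1$ of nontrivial {\it syllables} $h_l \in \bigcup_v G_v$, with consecutive syllables in distinct factors. We call it {\it normal} if there are no $l$ and $j$ such that $h_l$ is $j$-terminal, $h_{l+1} \in A_{j^*}$, and either
\begin{itemize}
\item[(N1)] $j$ is commuting, and $h_{l+2}$ lies in the same factor as $h_l$; or
\item[(N2)] $j$ is braid, $h_{l+2} = t_j$, and $h_{l+3}$ lies in the same factor as $h_{l+1}$.
\end{itemize}
Order words first by length, and then lexicographically, starting from $h_1$, with short syllables preceding all others. A word that is minimal among those representing elements of a given subset of $G$ is normal. Indeed, in the above situation write $h_l = ab$, where $a \in A_j$, and where either $b=1$, or $b$ is short and $h_l$ is not. Then the identities
\begin{equation}\label{moves}
h_{l+1}ab = a\,h_{l+1}b, \qquad t_jt_{j^*}t_jb = t_{j^*}\,t_jt_{j^*}b
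\end{equation}
in cases (N1) and (N2), respectively, produce a smaller word, once the leftmost letter is absorbed into the next syllable.

\begin{lemma}\label{pingpong}
For $d$ sufficiently large, the representation (\ref{action}) is discrete and faithful, and every nonempty normal word is nontrivial in $G$.
\end{lemma}

\begin{proof}
We will fix a large constant $C$, then a small $\epsilon$, then a much smaller $\kappa$, and finally a large $d$. Implicit constants are independent of all four, and $o(1)$ refers to $d \to \infty$ with the other three fixed. For $x \in V$, write $X_v = \pi x_v$ and $M(x) = \sum_v|X_v|$. Call $x$ {\it good} if, for each $v$, we have $|x_v| \leq C|X_v|$, and $X_v$ and $q_jX_v$ are $\epsilon$-positive for all ports $j$ of $G_v$. Fix a good vector $x^0$ all of whose $X_v$ are positive-definite. We show by induction on $k$ that $gx^0$ is good whenever $g$ is represented by a word of length $k$.

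Assume this for lengths less than $k$, and apply the syllables of a normal word of length at most $k$ to $x^0$ one at a time. Each syllable $h \in G_v$ acts on a good vector $x$. Let $s = \sum_{w \neq v}s_w(h,X_w)$ and $\Phi = \sum_{w \neq v}J_{vw}X_w$. We call the step {\it strong} if $s \geq \kappa M(x)$. In this case, the new coordinate $x_v'$ equals $d(\rho(h)-1)\iota\Phi$ up to a relative error $o(1)$. By Lemma \ref{input}, we have $|X_v'| \asymp d\|h\|^2s$, so that $M(x) = o(|X_v'|)$, and
\begin{equation}\label{output}
\begin{gathered}
|x_v'| \lesssim |X_v'|, \qquad X_v' \text{ is $\epsilon^2$-positive},\\
|q_iX_v'| \gtrsim |X_v'| \text{ unless $h$ is $i$-terminal.}
\end{gathered}
\end{equation}

The first step is strong. Suppose a strong step $h \in G_v$ has just been applied. Denote the resulting vector by $x$, and set $\mu = |X_v|$. The next syllable $h' \in G_w$ gives another strong step, unless $h' \in A_{j^*}$ and $|q_jX_v| < 2\kappa\mu$ for some port $j$ of $G_v$. Suppose we are in this exceptional case. Then $h$ is $j$-terminal by (\ref{output}). Note that $A_j$ does not change $q_jX_v$, and that $A_{j^*}$ does not change $q_{j^*}X_w$. So as long as only these two groups act, we have
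\begin{equation}\label{hidden}
|q_jX_v| + |q_{j^*}X_w| + \sum_{z \neq v,w}|X_z| \leq 3\kappa\mu.
\end{equation}
If $X$ is $\epsilon$-positive and $i \neq j$, then $|X| \lesssim |q_iX| + |q_jX|$, since $E_i \cap E_j = 0$. It follows that a syllable from a third factor, applied to a good vector satisfying (\ref{hidden}) and $M \gtrsim \mu$, gives a strong step.

If $j$ is commuting, then $h'$ leaves $X_v$ unchanged, and by (N1) the following syllable lies in a third factor. The following step is thus strong.

Suppose $j$ is braid. We claim that $x_v$ is within $O(\sqrt\kappa\,\mu)$ of $Y_j$. Up to an error $o(\mu)$, we have $x_v = d(\rho(h)-1)\iota\Phi$, where $\Phi$ is as in the step $h$. This proves the claim if $h = t_j$. Otherwise, $h = t_jb$ with $b \in A_i$ and $i \neq j$, and $x_v$ is congruent to $d(\rho(b)-1)\iota\Phi$ modulo $Y_j$, up to the same error. Here $d|\Phi| \lesssim \mu$, since $h$ is not short, and
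\[
d|f_b(\Phi)| \lesssim d|q_jf_b(\Phi)| = d|q_jf_h(\Phi)| \lesssim \kappa\mu.
\]
As $\Phi$ is positive semidefinite, we have $|(\rho(b)-1)\iota\Phi|^2 \lesssim |f_b(\Phi)|\,|\Phi|$, and the claim follows. Since $(\rho(t_{j^*})-1)B_{wv} = \psi_j$ on $Y_j$, the step $h' = t_{j^*}$ now yields
\[
X_w' = d f_{h'}(\Phi') + \lambda_jX_v + O(\sqrt\kappa\,\mu),
\]
where $\Phi' = \sum_{z \neq w}J_{wz}X_z$. The first term is positive semidefinite, and the second is $o(1)$-positive. Thus $|X_w'| \asymp d|f_{h'}(\Phi')| + \mu \gtrsim |x_w'|$. Together with (\ref{hidden}), this shows that (\ref{output}) holds for the step $h'$ as well, and that $|X_w'| \gtrsim M$ afterwards. The following step is therefore strong unless its syllable is $t_j$. In that case $X_w'$ is left unchanged, and by (N2) the syllable after it lies in a third factor and gives a strong step.

To summarize, each strong step is followed by at most two exceptional steps before the next strong one, and $M \gtrsim \mu$ throughout these. Moreover, (\ref{output}) holds for the last step of the word, unless the word ends in one of the left-hand sides of (\ref{moves}).

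We now complete the induction. Let $g$ have length $k$, and let $H_v \subset G$ be generated by the $G_w$ with $w \neq v$. The coordinate $x_v$ of $gx^0$ depends only on the coset $H_vg$. A minimal word representing an element of this coset is normal and has length at most $k$. If nonempty, it has its last syllable in $G_v$, and it does not end in a left-hand side of (\ref{moves}), since the leftmost letter on the right-hand side could then be absorbed into $H_v$. So (\ref{output}) shows that $X_v$ is $\epsilon$-positive and that $|x_v| \leq C|X_v|$, for a suitable choice of $C$. Similarly, $q_jX_v$ depends only on the coset $\langle H_v,A_j\rangle g$. A minimal word for this coset has the same properties, and in addition its last syllable is not $j$-terminal. By (\ref{output}), the tensor $q_jX_v$ is then $O(\epsilon^2)$-positive, and hence $\epsilon$-positive. So $gx^0$ is good.

It follows that the above analysis applies to all normal words $g$. For $d$ large, it gives
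\[
M(gx^0) \geq M(x^0)\prod 2\|h_l\|^2,
\]
the product being over the strong steps. These make up at least a third of all steps, and the other syllables are short. Since $\|h_l\| \geq 1$ and the $G_v$ are discrete, we have $M(gx^0) > M(x^0)$ for every nonempty normal word, and $M(gx^0)$ tends to infinity with $g$.
\end{proof}

\begin{remark}
Formula (\ref{action}) is a block version of the reflection representations of Tits and Vinberg \cite{Vinberg}, with $d$ playing the same role as in \cite{Douba}. Playing ping-pong with the positive semidefinite cone in a symmetric square is an idea of Danciger--Gu\'eritaud--Kassel \cite{DGK}, who use it for free products. The passage from nearly orthogonal fixed spaces to property (T) goes back to Dymara--Januszkiewicz \cite{DJ} and Ershov--Jaikin-Zapirain \cite{EJ}. The form $\gamma_0$ in Lemma \ref{open} is modeled on the states associated to orthogonal product bases in \cite{UPB}.
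\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Take $d$ to be a large integer. By Lemma \ref{pingpong}, the finitely presented group $G$ embeds in $\GL_n(\Q)$, where $n = \dim V$, with discrete image in $\GL_n(\R)$. By Lemma \ref{kazhdan}, the normal subgroup $N$ is Kazhdan, and $G/N \cong Q$ contains every finitely presented group.

It remains to see that no $g \neq 1$ centralizes $N$. Choose normal words for $g$ and $g^{-1}$. Since $r \geq 7$, there is a factor $G_v$ containing neither the first syllable nor one of the last two syllables of either word. Choose $h \in K_v$ outside the finite set $\bigcup_{i,j}A_iA_j$. Then $h$ and $h^{-1}$ are neither short nor terminal, and by our choice of $v$ they cannot complete a pattern (N1) or (N2). So the concatenation $ghg^{-1}h^{-1}$ is a normal word, and is nontrivial by Lemma \ref{pingpong}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
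Kazhdan groups are finitely generated, so for (1) we may take $G'$ to be the preimage in $G$ of a copy of the given group in $G/N$. By a theorem of Shalom \cite{Shalom}, every Kazhdan group is a quotient of a finitely presented Kazhdan group. For the latter, the group $G'$ is an extension of one Kazhdan group by another, which gives (2). Finally, $G/N$ embeds in $\mathrm{Out}(N)$ because $N$ has trivial centralizer.
\end{proof}

\begin{example}
Apply Corollary \ref{cor}(1) to Higman's four-generator group without nontrivial finite quotients. This group is acyclic \cite{DV}, and splits nontrivially as an amalgam. It follows from the first two properties that the inclusion $N \subset G'$ induces an isomorphism of profinite completions (see \cite[Section~5]{BG}), and from the third that $G'$ acts on a tree without a fixed point. We thus obtain a Grothendieck pair of finitely generated linear groups in which the subgroup is Kazhdan and the ambient group is not. In another direction, since $G/N$ contains a finitely presented group with unsolvable word problem, there is no algorithm to decide whether a given matrix in $\GL_n(\Q)$ belongs to the discrete Kazhdan group $N$.
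\end{example}

\end{document}
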